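\documentclass[prl,twocolumn,amsmath,letterpaper]{revtex4}
\usepackage{amssymb}

\begin{document}

\title{Exact Sweep-Rate Scaling of Hysteresis in d=3 Pure and Quenched Random Ising Systems: Hard-Spin Mean-Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow-sweep behavior of the hysteresis loop area $A$ is derived exactly in $d=3$ hard-spin mean-field theory, with random sequential updating and with the field conjugate to the equilibrium order. In the infinite ferromagnet with weak two-valued bond randomness, the power law $A-A_0\sim h^b$ in the sweep rate $h$ is proved to fail, at every concentration. Reversal starts in rare regions and $A-A_0\sim[\ln(1/h)]^{-4/3}$, with an exactly determined amplitude. In the pure ferromagnet, $b=2/3$ throughout the ordered phase, so that the reported value 0.64 does not define a new universality class. The value $b=2/3$ is also proved for finite frustrated $\pm J$ samples just below their ordering temperature, under two spectral conditions.

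PACS numbers: 75.60.Ej, 75.10.Nr, 64.60.My, 05.70.Ln
\end{abstract}
\maketitle

The area of a hysteresis loop is commonly fitted to $A-A_0\sim h^b$, where $h$ is the sweep rate, and $b$ is used to classify the dynamics. For a single noiseless order parameter, $b=2/3$ \cite{Jung,BK}. Noise and fast sweeps produce crossovers that are under current study \cite{BG,Sun,Yang}. With quenched randomness, the exponents come from numerical fits. Using hard-spin mean-field theory, Y\"ucesoy and Berker \cite{YB} obtained $b=0.64$ in the pure ferromagnet, which they assigned to a new dynamic universality class, and temperature-dependent values between 0.38 and 0.51 in the $\pm J$ model. Power laws were later fitted to this model in a uniform field \cite{Sariyer} and to the random-field model \cite{Salvat}. On the other hand, droplet arguments give a logarithmic law for thermal nucleation \cite{Thomas}, and indicate that rare regions control the athermal reversal of the random-field model \cite{Muller,Nandi}. Ref.~\cite{Nandi} predicts a logarithmically slow approach to the coercive field, governed by a depinning exponent and with an undetermined amplitude.

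Here the limit $h\to0$ of the dynamics of Ref.~\cite{YB} is solved in three cases. The main result, Eq.(\ref{main}), is a logarithmic law for the infinite random-bond ferromagnet, with exact exponent and amplitude. It is governed by the spinodal of the rare regions, not by depinning. The exact exponent and amplitude are also found for the pure ferromagnet, Eq.(\ref{pure}), and for finite spin-glass samples near their ordering temperature, Eq.(\ref{glass}).

We consider spins $s_i=\pm1$ on a cubic lattice, with
\begin{equation}
-\beta\mathcal H=\sum_{\langle ij\rangle}J_{ij}s_is_j+H(t)\sum_i m_i^{(0)}s_i .
\end{equation}
In hard-spin mean-field theory \cite{Netz}, updating site $i$ replaces its magnetization $m_i$ by
\begin{equation}
F_i=\sum_{\{s_j\}}\prod_j\frac{1+m_js_j}{2}\,
\tanh\Big(\sum_jJ_{ij}s_j+Hm_i^{(0)}\Big),
\end{equation}
where $j$ runs over the six neighbors of $i$. The equilibrium state $m^{(0)}$ is an ordered fixed point at $H=0$. Sites are updated at independent Poisson times of unit rate, which is the continuous-time form of $N$ random updatings per time unit. Starting from equilibrium, $H$ is cycled between $\pm H_m$ at rate $h$, continuously or in steps of size $h$.

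The order parameter is $Q=N^{-1}\sum_im_i^{(0)}m_i$, averaged over the updating times. For $N=\infty$, it is the quenched average of $m_0^{(0)}m_0$. The area is $A=-\oint Q\,dH$, over any fixed cycle after the first, and $A_0$ is its limit as $h\to0$. By symmetry, only the ascending half of the loop need be treated. Below, $\simeq$ means that the ratio tends to 1, and $c,C$ are positive constants independent of $h$. Auxiliary symbols are local to each derivation.

Two properties of the updating hold except with probability $O(h)$. First, no chain of successive nearest-neighbor updatings reaches the origin from beyond a distance $C/h$, since the probability of some chain of $n$ steps in time $t$ is at most $(6t)^n/n!$. Our comparisons are inductions along such chains, and so need be checked only in this \emph{causal region}. Second, each site of the region is updated in every time interval of length $\tau=\ln^2(1/h)$.

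For positive bonds and $m^{(0)}>0$, $F_i$ increases with $H$ and with each $m_j$. Thus, if $x\le m\le y$ and $H'\le H\le H''$ during a time $k\tau$, then at the end of that time
\begin{equation}\label{sand}
F^k_{H'}(x)\le m\le F^k_{H''}(y),
\end{equation}
where $F^k_H$ denotes $k$ parallel iterations at field $H$.

\noindent\textit{Equilibrium Branches and Spinodal} - For uniform bonds $J$, magnetization $m$, and local field $B$, write $F_i=f(m,B)$. Subscripts on $f$ denote derivatives. Then $f_m=3\langle G(JS+B)\rangle$, where $S$ is a sum of five independent spins of mean $m$, and $G(x)=\tanh(x+J)-\tanh(x-J)$ is even and decreasing in $|x|$. The Bernstein coefficients of $f_m$ are therefore unimodal. By Descartes' rule, $f_{mm}$ has at most one zero in $(-1,1)$, which is simple and at which it turns negative. Hence $f=m$ has at most three roots, counted with multiplicity. Also, for $B\ge0$, $f_{mm}(0,B)=3\langle S\,G(JS+B)\rangle\le0$. Thus $f$ is strictly concave for $m>0$, and a positive root is unique and has $f_m<1$.

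The ordered phase $J>J_c$ is defined by $f_m(0,0)>1$. Its zero-field roots are $0,\pm\mu$. The field that makes $m$ stationary is positive on $(-\mu,0)$, where it attains a maximum $\mu H_c$ at some $m_*$. At this field, $m_*$ is a multiple root and there is another root $m_+>\mu$. Therefore $m_*$ is exactly double, and $f>m$ elsewhere on $[-1,m_+)$. For $H<H_c$, the interval $[-1,m_*]$ contains a single root $m_-$, which is stable. For $H>H_c$, only the positive root remains. In the ferromagnets, we fix $H_m>H_c$.

At the spinodal point $(m_*,\mu H_c)$, define
\begin{equation}
a=\mu f_B>0,\qquad \gamma=f_{mm}/2>0 .
\end{equation}
With $\delta=H-H_c$, the pure map $F^0$ has the expansion
\begin{multline}\label{exp}
F_i^0(m_*+u)-m_*=Pu_i+a\delta+\gamma\,\overline{uu}_i\\
+O(|u|^3+|\delta||u|+\delta^2).
\end{multline}
Here $P$ averages over the six neighbors, $\overline{uu}_i$ averages $u_ju_k$ over their 15 pairs, and $|u|=\max_j|u_j|$.

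\noindent\textit{Area Scaling in the Pure Ferromagnet} - For every $J>J_c$, on a periodic or infinite lattice,
\begin{equation}\label{pure}
A-A_0\simeq2\omega\,[Q]\,(a\gamma)^{-1/3}h^{2/3},
\end{equation}
where $[Q]=\mu(m_+-m_*)$ is the jump of the static loop and $-\omega=-2.338\ldots$ is the first zero of the Airy function. This is the one-variable law of Ref.~\cite{Jung}. What must be shown is that it survives the spatial fluctuations created by random updating.

Set $t=0$ at $H=H_c$. By Eq.(\ref{sand}), $m_i<m_*$ at the lower turning point, and this persists up to $H_c$. For $\sigma=H_c-H\ge h^{0.6}$, we have $|f-m|\ge c\sqrt\sigma\,|m-m_-|$ on $[-1,m_*]$. Hence $h^{-0.31}$ iterations bring both ends of this interval within $h$ of $m_-$. By Eq.(\ref{sand}), the system follows $m_-$ with a field lag $O(h^{0.69}\tau)$, which contributes $o(h^{2/3})$ to the area. At $t_0=-h^{-0.4}$, the deviations $u_i=m_i-m_*$ lie in $[-Ch^{0.3},0]$.

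Let $y_\pm$ start at $t_0$ from the two ends of this interval, with
\begin{equation}\label{ric}
\dot y_\pm=aht+\gamma y_\pm^2\pm h^{0.68}.
\end{equation}
The substitution $y=-\dot W/\gamma W$ gives $W={\rm Ai}(-s)+o(1)\,{\rm Bi}(-s)$, where $s=(a\gamma h)^{1/3}t+o(1)$. Both solutions therefore remain $O(h^{0.3})$ until they reach $h^{0.3}$, and they reach any fixed positive multiple of this value at
\begin{equation}\label{delay}
ht\simeq\omega(a\gamma)^{-1/3}h^{2/3}.
\end{equation}

For each $y=y_\pm$, introduce the linear process $\tilde u_i\to P\tilde u_i+\dot y$, with the same updating times and with $\tilde u_i(t_0)=y(t_0)$. Let $Z=\langle e^{\vartheta(\tilde u_i-y)}\rangle$, with $|\vartheta|=h^{-0.4}$. Jensen's inequality and translation invariance give
\begin{equation}\label{moment}
\dot Z\le(e^{\vartheta\dot y}-1-\vartheta\dot y)Z\le Ch^{0.4}Z ,
\end{equation}
so that $Z$ stays bounded. The probability that $|\tilde u_i-y|>h^{0.39}$ at a given updating is then below $C\exp(-h^{-0.01})$, and this event can be excluded throughout the causal region. Eq.(\ref{exp}) now gives
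\[
F^0_i(m_*+\tilde u)-m_*=P\tilde u_i+aht+\gamma y^2+O(h^{0.69}).
\]
The error is smaller than the last term of Eq.(\ref{ric}), so that the two linear processes enclose $u$.

Thus $Q=\mu m_*+O(h^{0.3})$ from $t_0$ until the time of Eq.(\ref{delay}), at which $u\ge h^{0.3}/2$. A further $h^{-0.31}$ iterations in Eq.(\ref{sand}) bring the system within $h$ of the upper branch. Each half-loop gains the area $[Q]ht+o(h^{2/3})$, which proves Eq.(\ref{pure}).

\noindent\textit{Area Scaling in the Random-Bond Ferromagnet} - Let $J>J_c$ and $H_c'=dH_c/dJ\ne0$. This excludes at most isolated values of $J$. Indeed, $H_c(J)$ is analytic, and it is unbounded because $f(-0.9,B)<-0.9$ at any fixed $B$ for large $J$. On the infinite lattice, let the bonds independently equal $J$ with probability $p$ and $J+\Delta$ with probability $1-p$, where $\Delta$ has the sign of $H_c'$. The latter bonds, which are the more coercive ones, will be called defects.

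There is a $\Delta_0(J,H_m)>0$ such that, for $0<|\Delta|<\Delta_0$ and every $0<p<1$,
\begin{equation}\label{main}
A-A_0\simeq\frac{r_*^4\,[Q]}{18\,a\gamma}
\left[\frac{4\pi\ln(1/p)}{3\ln(1/h)}\right]^{4/3}.
\end{equation}
Here $a,\gamma,H_c$ refer to the pure system at $J$, and $[Q]>0$ is the difference in $Q$ between the largest and smallest fixed points of the random system at $H_c$. The universal number $r_*$ is the supremum of the radii of three-dimensional balls on which
\begin{equation}\label{pde}
\nabla^2U+U^2+1\le0
\end{equation}
has a smooth solution, with no boundary condition.

The choice $U=1-|x|^2/3$ shows that $r_*\ge\sqrt6$. Integrating Eq.(\ref{pde}) against
\begin{equation}\label{test}
\varphi=(1-|x|^2/r^2)_+^4
\end{equation}
gives $\int\varphi\le\int(\nabla^2\varphi)^2/4\varphi$, whence $r_*<6.4$. Eq.(\ref{pde}) arises from Eq.(\ref{exp}) under the rescaling
\begin{equation}\label{scale}
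x=i/\xi,\quad u=U/6\gamma\xi^2,\quad \delta=1/36a\gamma\xi^4 .
\end{equation}
The proof of Eq.(\ref{main}) has six steps. They show that a defect-free ball of radius larger than $r_*\xi$ reverses the system, whereas no defect-poor region of smaller volume does so, whatever its shape. We fix a small $\eta>0$, independent of $\Delta$.

(1) \emph{The defects act as a stabilizing potential.} Let $\theta=f_m(\mu,0)\in(0,1)$ and $\alpha=f_J(\mu,0)>0$, so that $\mu'=d\mu/dJ=\alpha/(1-\theta)$. Let $n_i$ be the fraction of defects among the bonds of $i$. At $H=0$, $F$ is a contraction near $\mu$, with fixed point $m_i^{(0)}=\mu+\nu_i$ and $\nu_i=O(\Delta)$. By the mean-value theorem,
\begin{equation}\label{nu}
\nu_i=\theta P\nu_i+\alpha\Delta n_i ,
\end{equation}
up to a factor $1+O(\Delta)$ in each coefficient. Iteration shows that $\nu_i$ has the sign of $\Delta$, and that $|\nu_i|$ lies between two decaying exponentials of the distance to the nearest defect. Also, $\Delta n_i$ and the neighboring $\nu_j$ are $O(\nu_i)$.

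With $f_J,f_B$ now taken at the spinodal, define $\bar m=m_*+\kappa\nu$, where $\kappa=\theta f_J/\alpha$. To first order, the defects contribute to $F_i(\bar m)-\bar m_i$ the amount
\[
\kappa(P-1)\nu_i+f_J\Delta n_i+f_BH_c\nu_i=\Big(\frac{f_J}{\mu'}+f_BH_c\Big)\nu_i .
\]
Differentiation of $f(m_*,\mu H_c)=m_*$ with respect to $J$ shows that this equals $-2V_i$, where $V_i=aH_c'\nu_i/2\mu'>0$. If $\bar m$ is shifted by $w$, the remaining defect terms are at most $C(|\Delta|+|\delta|+\sup|w|)V_i$. Hence, for small $\Delta,\delta,w$,
\begin{equation}\label{pot}
F_i(\bar m+w)-\bar m_i\le F_i^0(m_*+w)-m_*-V_i .
\end{equation}
In particular, $m\le\bar m$ from the lower turning point, where Eq.(\ref{sand}) gives $m<m_*-\eta$, up to $H_c$.

(2) \emph{Relaxation to the static branches.} For $H\le H_c$,
\begin{equation}\label{relax}
0\le F_H^k(\bar m)_0-F_H^k(-1)_0\le C\sigma^{-1}e^{-c\sigma k},
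\end{equation}
where $\sigma=H_c-H+\min_{|i|\le k}V_i$. When $H$ is bounded away from $H_c$, the pure iterates enter, in a bounded number of steps, a neighborhood of $m_-$ where $F$ is a contraction. This remains true for small $\Delta$. For the same reason, the iterates of $m_*+\eta$ and of $1$ converge exponentially to a common upper branch when $H\ge H_c$.

Near $H_c$, both sequences in Eq.(\ref{relax}) are within $\eta$ of $m_*$ after a bounded number of steps. There, all second derivatives of $F_i$ with respect to $m$ are nonnegative, by Eq.(\ref{exp}) and because $F_i$ is affine in each $m_j$. Let $m^-=\lim F^k(-1)$ and $e=\bar m-m^-$. For $|i|\le k$, Eq.(\ref{pot}) gives $F(\bar m)\le\bar m-c\sigma$, so that $c\sigma\le e\le2$. By convexity along $e$,
\[
F(m^-+se)\le m^-+s(1-c\sigma)e,\qquad 0\le s\le1 .
\]
This controls the upper sequence. It also gives $Te\le(1-c\sigma)e$ for the Jacobian $T$ at $m^-$. The lower sequence obeys $m^--F(x)\le T(m^--x)$ and starts with $m^--x\le Ce/\sigma$. Eq.(\ref{relax}) follows.

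(3) \emph{A seed grows at a nonzero speed.} There are $L$, $n$, and $\eta'\in(0,\eta)$ with the following property, for small $\Delta$ and $\delta$ and for any bond configuration. If $m\ge m_*-\eta'$ everywhere and $m\ge m_*+\eta$ on a cube of side $L$, then $n$ iterations extend the latter bound to the concentric cube of side $L+2$. We call such a cube a seed. The bound $m\ge m_*-\eta'$ is reached from $-1$ in a bounded number of iterations and is then preserved, since $f>m$ on $[-1,m_*)$.

By continuity, it suffices to prove strict growth for $\Delta=\delta=\eta'=0$. In the manner of Ref.~\cite{AW}, take
\[
z_i=\eta\,(e^{-|i-y|^2/R^2}-e^{-3}),\qquad y\in\mathbb R^3,
\]
with $R$ large. For $0\le u\le\eta$, multilinearity gives $F^0(m_*+u)-m_*\ge Pu+\gamma\overline{uu}/2$. Therefore $F^0(m_*+z_+)>m_*+z$ at every site. This is trivial where $z<0$. It follows from $Pz>z$ where $2\le|i-y|^2/R^2\le3$. Further inside, the quadratic term exceeds $|Pz-z|=O(R^{-2})$.

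The iterates of $m_*+z_+$ thus increase to a fixed point $m^\infty\ge m_*$. The set of centers $y$ for which $m^\infty\ge m_*+z$ is closed, and it is open by the strict inequality. It is therefore all of $\mathbb R^3$. Hence $m^\infty\ge m_*+\eta/2$ everywhere, which forces $m^\infty\ge m_+$. Any cube containing the support of $z_+$ is a seed.

(4) \emph{A large defect-free ball creates a seed.} Let $r>r_*$. For small $\delta>0$, a defect-free ball of radius $r\xi$ contains a seed after $\delta^{-3}$ iterations from $m_*-\eta'$.

Fix $r_*<r_2<r_1<r$. In the ball of radius $r_1\xi$, $\nu_i$ is exponentially small, so that $F_i=F_i^0+O(\delta^2)$. Starting from $u=-\eta'$, iterate $u_i\to\min(\eta,F_i-m_*)$ in this ball only. These iterates increase and lie below the true ones. Their total increase is $O(\xi^3)=O(\delta^{-3/4})$. In one of the first $\delta^{-3}$ steps, therefore, no site changes by more than $\delta^2$. Let $u$ be the state after this step, and call a site saturated if $u_i=\eta$.

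Put $D_i=\frac16\sum_j(u_j-u_i)^2$ and $z=u-C_0u^2$. Then
\begin{align*}
\overline{uu}_i&=u_i^2-2u_i(1-P)u_i+O(D_i),\\
(1-P)z_i&=(1-2C_0u_i)(1-P)u_i+C_0D_i .
\end{align*}
For $C_0$ large and then $\eta$ small, Eq.(\ref{exp}) gives at unsaturated sites
\begin{equation}\label{free}
(1-P)z_i\ge(1-C\eta_i)(a\delta+\gamma z_i^2)+D_i ,
\end{equation}
where $\eta_i=\delta+|u_i|+\max_j|u_j|$. At saturated sites $z$ is maximal, so that $(1-P)z_i\ge0$.

Suppose that there is no seed along a sequence $\delta\to0$. Take $\varphi$ from Eq.(\ref{test}), with radius $r_2$. Each saturated site $i$ in its support is within $3L$ of an unsaturated site $i'$ that has a saturated neighbor. At $i'$, the right side of Eq.(\ref{free}) is at least $c\eta^2$. Moreover, $\varphi_i\le C(\varphi_{i'}+\xi^{-4})$ and $|(1-P)\varphi|\le C(\xi^{-2}\varphi^{1/2}+\xi^{-4})$. Summation by parts and the Schwarz inequality give
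\begin{align*}
c\sum\varphi z^2&\le\sum z\,(1-P)\varphi+C/\xi\\
&\le C\Big(\xi^{-1}\sum\varphi z^2\Big)^{1/2}+C/\xi .
\end{align*}
Hence $\sum\varphi z^2\le C/\xi$. On every ball of scaled radius below $r_2$, it follows that $u\to0$ uniformly, that no site is saturated, and that $U=6\gamma\xi^2z$ is bounded in $L^2(dx)$. By Eq.(\ref{free}) and the convexity of $U^2$, a weak limit of $U$ satisfies Eq.(\ref{pde}) as a distribution. Mollification preserves this inequality and yields a smooth solution on a ball of radius larger than $r_*$, a contradiction.

(5) \emph{Smaller regions remain stable.} Call a site marked if one of its three forward bonds is a defect. Divide the lattice into cubic blocks of side $\ell\xi$, and call a block poor if less than a fraction $\rho$ of its sites are marked. Join poor blocks closer than $\Lambda\xi$ into clusters. Let $B_r$ be the ball of radius $r<r_*$, and let $\varepsilon,\rho>0$. We claim that, for $\Lambda$ large, $\ell$ small, and $\delta\to0$, if every cluster has scaled volume at most $|B_r|$, there is a $w=O(\sqrt\delta)$ with
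\begin{equation}\label{bar}
F(\bar m+w)\le\bar m+w\quad\text{for}\quad H\le H_c+(1-\varepsilon)\delta .
\end{equation}
The dynamics cannot cross this barrier.

Extend a solution of Eq.(\ref{pde}) on $B_r$ to a smooth function $U$ of compact support. Choose $K$ with $|U|\le K/2$ and $\nabla^2U+U^2\le K^2$. Let $Y$ be the kernel of $(2K-\nabla^2)^{-1}$. For a set $\Omega$, iterate
\begin{equation}\label{iter}
v\to Y*[v^2+(K^2+1)1_\Omega]
\end{equation}
from $v=0$. For $\Omega=B_r$, the iterates $\tilde v$ are radially decreasing. They stay below $K+U\le3K/2$, because
\[
(2K-\nabla^2)(K+U)-(K+U)^2\ge(K^2+1)1_{B_r}.
\]

Any other $\Omega$ with $|\Omega|\le|B_r|$ is treated by symmetrization \cite{ALT}. Write $v\prec\tilde v$ if $\int_Ev\le\int_{E^*}\tilde v$ for every set $E$, where $E^*$ is the centered ball of equal volume. This relation is preserved by addition and, by the Hardy-Littlewood-P\'olya majorization theorem, by squaring. Riesz's inequality \cite{LL} states that $\int v\,(Y*g)$ does not decrease when $v,g\ge0$ are replaced by their radially decreasing rearrangements $v^*,g^*$. Since $Y*1_{E^*}$ is radially decreasing,
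\[
\int_EY*v\le\int v^*\,(Y*1_{E^*})\le\int_{E^*}Y*\tilde v .
\]
Thus $v\prec\tilde v$ at every step, and Eq.(\ref{iter}) converges to a fixed point $v_\Omega\le3K/2$. From $v^2\le3Kv/2$, we also obtain
\[
v_\Omega\le(K^2+1)(K/2-\nabla^2)^{-1}1_\Omega .
\]

Now let $\Omega$ be the union of the clusters $\Omega_k$, and put $v=\sum_kv_{\Omega_k}$ and $s=\sum_kv_{\Omega_k}^2$. By the last bound, all clusters except the nearest contribute a total that is exponentially small in $\Lambda$. For large $\Lambda$, therefore, $v\le2K$ and
\[
v=Y*[s+(K^2+1)1_\Omega],\qquad v^2\le s+\varepsilon/2 .
\]
In particular, $v$ is uniformly Lipschitz, since $\nabla Y\in L^1$.

To return to the lattice, let $\chi$ vanish except on the marked sites of blocks that are not poor. On these, let it equal the inverse of the marked fraction of the block. With $\nabla_\xi^2=6\xi^2(P-1)$, and with $s$ averaged over lattice cells, define
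\[
W+K=(2K-\nabla_\xi^2)^{-1}[s+(K^2+1)(1-\chi)] .
\]
The lattice kernel tends to $Y$ in $L^1$, by the local central limit theorem. The function $1-\chi-1_\Omega$ is bounded by $1/\rho$ and has zero mean on each block. Consequently $|W+K-v|\le C\ell/\rho+o(1)$, uniformly in the configuration. The identity
\[
\nabla_\xi^2W+W^2+1=(K^2+1)\chi+(W+K)^2-s
\]
then gives, for small $\ell$,
\[
\nabla_\xi^2W+\overline{WW}+1\le(K^2+1)\chi+3\varepsilon/4 .
\]
On marked sites $V_i$ is bounded away from zero, so that $a\delta(K^2+1)\chi\le V$ for small $\delta$. Eqs.(\ref{exp}) and (\ref{pot}) now give Eq.(\ref{bar}), with $w=W/6\gamma\xi^2$.

(6) \emph{The switching field and the area.} A ball of radius $r\xi$ has $4\pi(r\xi)^3$ bonds, to leading order. Define $\xi_h$ and $\delta_h$ by
\begin{equation}\label{dh}
p^{4\pi(r_*\xi_h)^3}=h^3,\qquad\delta_h=1/36a\gamma\xi_h^4 .
\end{equation}
Every positive power of $h$ is negligible relative to $\delta_h$. For $H\le H_c-\varepsilon\delta_h$, Eqs.(\ref{sand}) and (\ref{relax}) with $k=h^{-1/2}$ show that the system follows the lower branch, with a negligible error in the area.

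Next take $\xi=(1+\varepsilon)\xi_h$. A block of $n$ sites is poor with probability at most
\[
\sum_{k\le\rho n}\binom nkp^{3(n-k)}\le p^{3n(1-\varepsilon')},
\]
where $\varepsilon'\to0$ as $\rho\to0$. A cluster of scaled volume above $|B_r|$ contains a linked family of $\lfloor|B_r|/\ell^3\rfloor+1$ poor blocks. The causal region has $O(h^{-3})$ possible families. For $r$ close to $r_*$ and $\rho$ small, each is entirely poor with probability at most $h^{3+c}$. Step (5) therefore applies in this region, with $\chi=1$ on the blocks outside it, except with probability $O(h^c)$.

Thus $m\le\bar m+o(1)$ up to $H=H_c+(1-C\varepsilon)\delta_h$. Between $H_c$ and this field, Eq.(\ref{sand}) traps $m_0$ between $F^k_{H_c}(-1)_0-o(1)$ and $F^k_{H_c}(\bar m)_0+o(1)$, for any fixed $k$. Almost surely, for large $k$, every site with $|i|\le k$ has a defect within $C(\ln k)^{1/3}$. Then $\sigma\ge k^{-1/2}$ in Eq.(\ref{relax}), and the two bounds merge as $k\to\infty$. Throughout this field interval, $Q$ therefore tends to its lower-branch value at $H_c$.

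Finally take $\xi=(1-\varepsilon)\xi_h$ and $r$ slightly above $r_*$. A ball of radius $r\xi$ is defect-free with probability at least $h^{3-4c}$. Except with probability $O(h)$, there is such a ball within a distance $h^{c-1}$ of the origin. By steps (4), (3), and (2), $Ch^{c-1}$ iterations from $-1$ bring the origin within $h$ of the upper branch, at this field and at any higher one. In Eq.(\ref{sand}), this is a negligible field lag $Ch^c\tau$. The system thus follows the upper branch beyond $H_c+(1+C\varepsilon)\delta_h$.

Since $\varepsilon$ is arbitrary, $A-A_0\simeq2[Q]\delta_h$, which is Eq.(\ref{main}).

\noindent\textit{Area Scaling in Finite Spin-Glass Samples} - Now let $J_{ij}=J\hat J_{ij}$, with $\hat J_{ij}=\pm1$, on a finite periodic lattice. We impose two conditions on the largest eigenvalue $\lambda$ of the matrix $\hat J$. The first is $\lambda>4$. It holds with probability tending to 1 as $N\to\infty$, at any antiferromagnetic bond concentration, because one unfrustrated $3\times3\times3$ block gives $\lambda\ge3\sqrt2$. The second is that deleting any one site lowers $\lambda$. Equivalently, $\lambda$ is simple and its unit eigenvector $\phi$ has no zero component. This can be checked for a given sample; we do not estimate its probability.

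Let $e_k$ be the elementary symmetric polynomials of the six variables $\hat J_{ij}m_j$. Then
\[
F_i=c_1e_1+c_3e_3+c_0Hm_i^{(0)}+\cdots,
\]
where $c_0=f_B(0,0)$ and, with $t_k=\tanh kJ$,
\[
c_1=\frac{t_6+4t_4+5t_2}{32},\qquad c_3=\frac{t_6-3t_2}{32}<0 .
\]
The paramagnetic state becomes unstable when $\epsilon=c_1\lambda-1$ turns positive. Fix $c_0H_m/\epsilon>2/\sqrt{27}$. For all sufficiently small $\epsilon>0$, depending on the sample, $(A-A_0)/h^{2/3}$ converges as $h\to0$, and
\begin{equation}\label{glass}
A-A_0\simeq2\omega Q^{(0)}\Big(\frac{3}{c_0\epsilon}\Big)^{1/3}[1+O(\epsilon)]\,h^{2/3},
\end{equation}
where $Q^{(0)}$ is the equilibrium spin-glass order parameter. Frustration invalidates Eq.(\ref{sand}), which we replace by a reduction to one variable.

(1) \emph{The static loop.} The implicit function theorem gives a curve $\Gamma(x,H)$ with $\phi\cdot\Gamma=x$ and $F(\Gamma)-\Gamma=g(x,H)\phi$. At $H=0$, $g=\epsilon x-g_3x^3+O(x^5)$. Newton's identity for $e_3$ yields
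\begin{align*}
\frac{6g_3}{|c_3|}&=(\lambda^3+2\lambda)\sum_i\phi_i^4-6\lambda\sum_{\langle ij\rangle}\phi_i^2\phi_j^2\\
&\ge\lambda(\lambda^2-16)\sum_i\phi_i^4>0 .
\end{align*}
The ordered state $m^{(0)}=\Gamma(x_0,0)$ thus emerges continuously, with $x_0^2\simeq\epsilon/g_3$. In terms of $X=x/x_0$,
\begin{equation}\label{cubic}
g=\epsilon x_0\,[X-X^3+c_0H/\epsilon+O(\epsilon)],
\end{equation}
where the derivatives of the error in the scaled variables are also $O(\epsilon)$. The lower branch ends at a double root $(x_*,H_c)$, with $X\simeq-1/\sqrt3$. The upper root is then at $X\simeq2/\sqrt3$.

(2) \emph{Linear updating in arbitrary order.} The matrix $M=1-\hat J/\lambda$ has the null vector $\phi$ and is positive definite on every proper subset of sites. Consider the updating $d_i\to d_i+\rho_i$, with residual $\rho=w-Md$ and a constant force $w$. It sets $\rho_i$ to zero and lowers $E=\frac12d\cdot Md-w\cdot d$ by $\rho_i^2/2$. A \emph{round} on a set $I$ is a sequence of updatings in $I$ that ends once all of $I$ has been visited. The \emph{motion} of a sequence is the sum of its step lengths. Let $\rho_I$ be the initial residual on $I$. Then, in the spirit of Ref.~\cite{GT}:

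(a) A round, complete or not, has motion at most $C|\rho_I|$. A complete round lowers $E$ by at least $c|\rho_I|^2$.

(b) For a proper subset $I$, every sequence of updatings in $I$ has motion at most $C|\rho_I|$.

We use induction on $|I|$. A site already visited has had zero residual, so that its present residual is at most $C$ times the motion so far. By (b) for the visited set, the motion grows by at most a constant factor before the next first visit. The step at that visit is at most $|\rho_I|$ plus $C$ times the motion so far. The motion of the round is therefore at most $C|\rho_I|$, and also at most $C$ times its largest step. In a complete round, $|\rho_I|$ is at most $C$ times the motion, so that some step exceeds $c|\rho_I|$. This proves (a). For a proper subset, $E-\min E$ is comparable to $|\rho_I|^2$. The residual then decays geometrically over rounds, which proves (b).

Apply (a) to $n$ rounds on the whole sample, starting from $d=0$. For $w=-Mv$ with $v\perp\phi$, the same geometric decay gives $|d|\le C|v|$ and $|(v+d)_\perp|\le Ce^{-cn}|v|$. For $w=\phi$, this decay keeps $|d_\perp|\le C$. In the latter case $\phi\cdot\rho=1$ at all times, so that $E\le-cn$ and $cn\le\phi\cdot d\le Cn$. These constants do not depend on $n$.

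(3) \emph{Reduction of the dynamics.} Write $m=\Gamma(x,H)+v$, with $x=\phi\cdot m$. For bounded $X$, the Jacobian of $R=F(m)-m$ is $-M+O(\epsilon)$. Over $n$ rounds, the true dynamics is thus the linear one with $w=g\phi-Mv$, plus an extra force. The initial value and total variation of the extra force are $O(\epsilon|v|+\epsilon S+h\tau)$, where $S$ is the motion. Treating each of its increments as a new constant force, we obtain from (a)
\[
S\le C_n(|g|+|v|+\epsilon S+h\tau).
\]
For small $\epsilon$, the true and linear displacements therefore differ by at most $C_n(\epsilon|g|+\epsilon|v|+h\tau)$. The change in $g$ obeys the same bound, since $g_x=O(\epsilon)$. Also, $\Gamma_x=\phi+O(\epsilon)$. Taking $n$ large and then $\epsilon$ small, we find after $n$ rounds
\[
|v'|\le\tfrac12|v|+C_1|g|+O(h\tau),
\]
with $C_1$ independent of $n$. A bound $|v|\le3C_1|g|+C_2h\tau$, with $C_2$ large, holds initially and is thus preserved. It follows that
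\begin{equation}\label{rec}
x'-x=\kappa\,g(x,H)+O(h\tau),\qquad1\le\kappa\le C_n ,
\end{equation}
where $\kappa$ depends on the updating order. By Eq.(\ref{cubic}), $X$ stays bounded, as was assumed.

(4) \emph{The delay.} For $\sigma=H_c-H\ge h^{0.6}$, Eq.(\ref{rec}) contracts the distance to the lower root by a factor $1-c\sqrt\sigma$, while the root moves by $O(h\tau/\sqrt\sigma)$. The lag is $O(h\tau/\sigma)$ and contributes $o(h^{2/3})$ to the area. Once $H\ge H_c$ and $x-x_*\ge h^{0.3}$, the upper branch is reached in a time $O(h^{-0.3}\tau)$, which is also negligible.

In between, for $|t|\le h^{-0.4}$, Eq.(\ref{rec}) gives $x-x_*=O(h^{0.3})$, and hence $g,v,R=O(h^{0.6})$. Let $\psi=\phi+O(\epsilon)$ be the left null vector of the Jacobian of $R$ at $m^*=\Gamma(x_*,H_c)$, normalized by $\psi\cdot\Gamma_x=1$. Write $\psi\cdot(m-m^*)=y+\mathcal M$, where $\dot y=\psi\cdot R$ and $\mathcal M$ is a martingale that vanishes at $t_0$ and has jumps $O(h^{0.6})$. As in Eq.(\ref{moment}), $\exp(\pm h^{-0.4}\mathcal M)$ has a bounded mean. By Doob's inequality, $|\mathcal M|\le h^{0.39}$ except with probability $O(h)$. Expansion about $m^*$ now gives
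\[
\dot y=aht+\gamma y^2+O(h^{0.69}),
\]
with $a=(\psi\cdot\phi)g_H$ and $\gamma=(\psi\cdot\phi)g_{xx}/2$. Thus $y$ lies between the solutions of Eq.(\ref{ric}), and Eq.(\ref{pure}) holds with these coefficients. By Eq.(\ref{cubic}), $a\gamma=\sqrt3c_0\epsilon$ and $[Q]=\sqrt3Q^{(0)}$, up to factors $1+O(\epsilon)$. This proves Eq.(\ref{glass}).

\noindent\textit{Comparison of the Scaling Laws} - The results are collected in Table I. In the pure ferromagnet, hard-spin and ordinary mean-field dynamics have the same exponent, so that the value 0.64 of Ref.~\cite{YB} is an effective exponent at finite sweep rates. Eq.(\ref{glass}) shows that frustration by itself need not change $b$. In the infinite system, by contrast, arbitrarily weak bond randomness destroys the power law: $\ln(A-A_0)/\ln h\to0$. Temperature and concentration affect the amplitude in Eq.(\ref{main}), but not the exponent $4/3$.

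The infinite $\pm J$ model is not solved here, nor are finite samples deep in the spin-glass phase. The values 0.38--0.51 of Ref.~\cite{YB} are therefore not directly contradicted. However, Eqs.(\ref{main}) and (\ref{dh}) show that, under the same dynamics, the asymptotic law can be set by regions that occur about once in $h^{-3}$ sites, and so cannot be established by fits at a fixed system size.

\begin{table}[h]
\begin{tabular}{|l|l|c|}
\hline
System & Range & $A-A_0\sim$\\
\hline
Pure, any $N$ & all $J>J_c$ & $h^{2/3}$\\
\hline
Random-bond, & small $|\Delta|$, & $[\ln(1/h)]^{-4/3}$\\
$N=\infty$ & all $0<p<1$ & \\
\hline
$\pm J$, finite $N$ & near ordering & $h^{2/3}$\\
\hline
\end{tabular}
\caption{Exact slow-sweep laws of hard-spin mean-field dynamics in $d=3$, under the conditions given in the text.}
\end{table}

\end{document}
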